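# The Admissible Rules of Intuitionistic Predicate Logic Cannot Be Axiomatised

Claude

*Autonomous unpublished manuscript*

**Abstract.** Admissibility of rules is decidable in intuitionistic propositional logic. We prove that in intuitionistic predicate logic it is $\Pi^0_2$-complete, so that the admissible rules have no recursively enumerable basis. The same holds for the two modal calculi into which Maehara embedded this logic. Among the least predicate extensions of intermediate propositional logics, only classical logic has a recursively enumerable set of admissible rules, and all the others have unification type zero. Admissibility is undecidable already in the one-variable fragment MIPC, and in the propositional intuitionistic modal logics iK4, iS4, CS4, IK4 and IS4.

---

Gödel [Göd33] and Maehara [Mae54] explain an intuitionistic statement as a classical statement about provability. Maehara adds an operator $\mathrm{Prov}$ to Gentzen's calculi LK and LJ, obtaining calculi BLK and BLJ, and writes $\mathrm{Prov}$ before every subformula of a formula $A$. He shows that the resulting formula $A^b$ is derivable in either new calculus exactly when $A$ is derivable in LJ.

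On this reading, an implication from $A$ to $B$ says that $B$ is provable if $A$ is. Let us take this literally, with derivability in the calculus itself as provability and with the predicate letters standing for arbitrary formulas. The statement then says that the rule $A/B$ is *admissible*. This is weaker than the derivability of $A\to B$, as Harrop's rule
$$\neg p\to q\vee r\ \big/\ (\neg p\to q)\vee(\neg p\to r)$$
shows. One would therefore like a calculus for the true statements of this kind.

For propositional logic there is one. Answering a question of Friedman [Fri75], Rybakov [Ryb84] proved by means of Gödel's translation that admissibility is decidable. Ghilardi [Ghi99] showed that unification is finitary, and Iemhoff [Iem01] proved that the Visser rules form a basis.

Much less is known for predicate logic. The classical case is settled by a substitution of Pogorzelski and Prucnal [PP75]. Dzik and Wojtylak [DW19] developed unification for superintuitionistic predicate logics and studied their unification types. Visser [Vis99] proved $\Pi^0_2$-completeness for the predicate rules admissible in Heyting arithmetic, where arithmetical formulas are substituted and the axioms of arithmetic are available. To our knowledge, neither the complexity of admissibility nor the unification type has been determined for LJ itself.

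Write $\mathrm Q\Lambda$ for the least predicate extension of an intermediate propositional logic $\Lambda$, in the language without function symbols and equality. We prove the following.

**Main Theorem.**

1. *Admissibility is $\Pi^0_2$-complete in each of LJ, BLJ and BLK. None of them has a recursively enumerable basis of admissible rules.*
2. *The admissible rules of $\mathrm Q\Lambda$ are recursively enumerable if and only if $\Lambda$ is classical logic. In every other case admissibility is $\Pi^0_2$-hard and the unification type is zero.*
3. *Admissibility is $\Pi^0_1$-complete, and so undecidable, in the one-variable fragments of LJ and BLK and in the propositional fragment of BLJ.*

The fragments in part 3 are decidable logics, and substitutions are there taken within the fragment. Part 3 contrasts with van der Giessen's decidability theorem for six intuitionistic modal logics containing $p\to\Box p$ [vdG23]. Admissibility is known to be undecidable for K and K4 with the universal modality [WZ08] and for K itself [Paw26]. In those logics the mere existence of a unifier is undecidable. In the fragments of part 3 it is decidable, since every formula without letters is equivalent to $\top$ or $\bot$.

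In §1 we collect the tools. In §2 and §3 we give two premises whose derivability forces a relation to have bounded finite length; they yield parts 1 and 2. In §4 we prove part 3 for a large family of modal logics.

## §1 Preparations

**1.1.** *Calculi.* Formulas are built from predicate letters and $\bot$ by $\wedge,\vee,\to,\forall,\exists$, and $\neg\varphi$ means $\varphi\to\bot$. There are infinitely many letters of each arity. The language is *pure* if it has no constants, function symbols or equality. In §2 we allow any recursive stock of constants and function symbols, and equality with the reflexivity and Leibniz axioms.

BLJ and BLK arise from LJ and LK by adding the rules
$$\frac{\varphi,\Pi\Rightarrow\Sigma}{\mathrm{Prov}\,\varphi,\Pi\Rightarrow\Sigma}\qquad\qquad\frac{\mathrm{Prov}\,\Pi\Rightarrow\varphi}{\mathrm{Prov}\,\Pi\Rightarrow\mathrm{Prov}\,\varphi}.$$
The calculus $\mathrm Q\Lambda$ is pure LJ with all instances of the formulas of $\Lambda$ as axioms. Recall that every non-classical intermediate logic $\Lambda$ is valid on the two-point Kripke chain [CZ97].

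**1.2.** *Rules.* A *substitution* $\sigma$ replaces each atomic formula $P(\bar x)$ by a formula $\sigma P(\bar x)$, renaming bound variables as needed. Further free variables of $\sigma P$ are its *parameters*. The substitutions we construct have no parameters, and those we analyse may have them. Our results therefore hold whether or not parameters are permitted.

A *unifier* of $A$ in a calculus $L$ is a substitution $\sigma$, in the language of $L$, with $L\vdash\sigma A$. A rule $A/B$ between sentences is *admissible* if every unifier of $A$ unifies $B$. A *basis* is a set of admissible rules whose instances, added to $L$, derive all admissible rules. If $L$ and a basis are recursively enumerable, then so is the set of admissible rules.

**1.3.** *The translation.* We use the following facts from [Mae54, §3].

- (a) If $\Pi\Rightarrow\varphi$ is derivable in LJ, then $\Pi^b\Rightarrow\varphi^b$ is derivable in BLJ and in BLK.
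- (b) In both calculi $\varphi^b$ is equivalent to $\mathrm{Prov}\,\varphi^b$, and the translation commutes with $\bot,\wedge,\vee,\exists$ up to equivalence.
- (c) If $\varphi^b$ is derivable in BLK, then $\varphi$ is derivable in LK.

For a substitution $\tau$ without $\mathrm{Prov}$, put $\tau^bP=(\tau P)^b$. By (b), $\tau^b(\varphi^b)$ is equivalent to $(\tau\varphi)^b$. Hence:

**1.31.** *Suppose that $\mathrm{LJ}\vdash\tau A$ and that $\tau B$ is false in some classical structure. Then $A/B$ is not admissible in LJ or in any $\mathrm Q\Lambda$, and $A^b/B^b$ is not admissible in BLJ or BLK.*

**1.4.** *Adding a root.* The following is a form of the slash of Kleene and Aczel [Kle62, Acz68]. Let $L$ be LJ, BLJ, BLK, or $\mathrm Q\Lambda$ with $\Lambda$ non-classical. A set of sentences is *consistent* if $L$ refutes no finite conjunction of its members.

Let $\Gamma$ be a maximal consistent set of sentences in a language with new constants, and let $D$ be the set of closed terms. We use two kinds of *root domain* $E$:

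- $E=D\times D$, with functions acting coordinatewise and with the two projections $\pi:E\to D$. This kind is used for LJ, BLJ and BLK.
- $E$ is a non-empty subset of $D$, with the inclusion $\pi:E\to D$. This kind is used for $\mathrm Q\Lambda$.

Let $\varphi(\bar x)$ be a formula of the original language and let $\bar e$ be a tuple from $E$. We say that $\varphi(\bar e)$ *holds above* if $\varphi(\pi\bar e)\in\Gamma$ for each of the maps $\pi$. We define when it is *forced*:

- An atomic formula is forced if it holds above. The formula $\bot$ is not forced.
- $\wedge$, $\vee$ and $\exists$ are evaluated classically over $E$.
- $\varphi\to\psi$ is forced if it holds above, and $\psi$ is forced in case $\varphi$ is.
- $\forall x\varphi$ is forced if it holds above, and $\varphi(e)$ is forced for all $e\in E$.
- $\mathrm{Prov}\,\varphi$ is forced if it holds above and $\varphi$ is forced.

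For BLK we omit the condition "holds above" from the clauses for $\to$ and $\forall$.

**1.41. Lemma.**

(i) *Every forced formula holds above. For BLK this is asserted only of formulas beginning with $\mathrm{Prov}$.*

(ii) *If all antecedent formulas of a derivable sequent are forced under an assignment in $E$, then so is some succedent formula.*

*Proof.* Part (i) is an immediate induction on formulas.

For (ii) we use induction on the derivation. Apart from the condition "holds above", the clauses are those of classical truth, with $\mathrm{Prov}$ read as the identity. That condition needs checking only when $\to$, $\forall$ or $\mathrm{Prov}$ is introduced in the succedent, and for BLK only when $\mathrm{Prov}$ is. In these rules the principal formula is the whole succedent. The antecedent holds above by (i), and $\Gamma$ is deductively closed, so the principal formula holds above too.

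It remains to check the extra axioms. The formula $e=e$ is forced. If $e=e'$ is forced, an induction on $\varphi$ shows that $\varphi(e)$ is forced exactly when $\varphi(e')$ is. This gives the equality axioms.

For $\mathrm Q\Lambda$ there is only one map $\pi$. By maximality, membership in $\Gamma$ treats the propositional connectives classically. So "forced" and "holds above" behave as forcing at the lower and upper points of a two-point chain, and all instances of $\Lambda$ are forced. ∎

**1.5.** *The conclusions of our rules.* Let $W_e$ be the $e$-th recursively enumerable set. The set $\mathrm{Tot}=\{e:W_e=\mathbb N\}$ is $\Pi^0_2$-complete. Put
$$V_e=\{k:\{0,\dots,k\}\subseteq W_e\}.$$
Thus $V_e=\mathbb N$ if $e\in\mathrm{Tot}$, and otherwise $V_e=\{k:k<n\}$ for some $n$.

Take letters $Z,S,\mathrm{Add},\mathrm{Mul}$ for zero and for the graphs of successor, addition and multiplication. By the Davis–Putnam–Robinson–Matiyasevich theorem, we can compute from $e$ an existentially quantified conjunction $\delta_e(x)$ of atoms in these letters which defines $V_e$ in $\mathbb N$.

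Take further letters $O$, $T$ and $<$. Let $\mathrm{Ord}$ say that $<$ is irreflexive and transitive. Let $C_e$ be the conjunction of $\mathrm{Ord}$ and the universal closures of
$$\begin{gathered}
\exists x\,Zx,\qquad \exists y\,Sxy,\qquad Zy\to \mathrm{Add}(x,y,x)\wedge\mathrm{Mul}(x,y,y),\\
\mathrm{Add}(x,y,z)\wedge Syy'\wedge Szz'\to\mathrm{Add}(x,y',z'),\\
\mathrm{Mul}(x,y,z)\wedge Syy'\wedge\mathrm{Add}(z,x,z')\to\mathrm{Mul}(x,y',z'),\\
Zx\to Ox,\qquad Sxy\wedge\delta_e(x)\to Txy\wedge\neg Oy\wedge x<y.
\end{gathered}$$
For $k\ge1$ put
$$\begin{aligned}
\mathrm{Path}_k&=\exists x_0\dots x_k\Big(Ox_0\wedge\bigwedge_{i<k}(Tx_ix_{i+1}\wedge\neg Ox_{i+1})\Big),\\
H_k&=\mathrm{Ord}\wedge\neg\exists x_0\dots x_k\bigwedge_{i<k}x_i<x_{i+1}.
\end{aligned}$$

**1.51. Lemma.**

(i) *If $e\in\mathrm{Tot}$, then LJ derives $C_e\to\mathrm{Path}_k\wedge\neg H_k$ for every $k$.*

(ii) *If $V_e=\{k:k<n\}$, then $C_e$ is true in the expansion $\mathfrak M_n$ of $\mathbb N$ in which $O=\{0\}$, $T=\{(i,i+1):i<n\}$, and $<$ is the usual order restricted to $\{0,\dots,n\}$.*

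*Proof.* Part (ii) is clear. For (i), consider a point of a Kripke model which forces $C_e$. Choose elements $a_0,a_1,\dots$ there with $Za_0$ and $Sa_ia_{i+1}$. By induction, the map $i\mapsto a_i$ preserves $\mathrm{Add}$ and $\mathrm{Mul}$, and hence it preserves $\delta_e$. So $\delta_e(a_i)$ is forced for all $i$. The last line of axioms now gives $\mathrm{Path}_k$ and $\neg H_k$, and Kripke's completeness theorem finishes the proof. ∎

## §2 The Calculi LJ, BLJ and BLK

Let $A_1$ be the sentence
$$\forall x(\neg\neg Ox\to Rx)\ \wedge\ \forall xy\big(\neg\neg Txy\to(Rx\leftrightarrow Ry)\big)\ \wedge\ \forall x(Rx\to\neg Ox\vee\neg\neg Ox).$$

**2.1. Theorem 1.** *The following are equivalent:*

- *$e\in\mathrm{Tot}$;*
- *$A_1/\neg C_e$ is admissible in LJ;*
- *$A_1^b/(\neg C_e)^b$ is admissible in BLJ;*
- *$A_1^b/(\neg C_e)^b$ is admissible in BLK.*

**2.11. Corollary.** *In each of the three calculi admissibility is $\Pi^0_2$-complete, even for rules with one fixed premise. There is no recursively enumerable basis.*

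For the upper bound, note that admissibility says: for every $\sigma$ and every derivation of $\sigma A$ there is a derivation of $\sigma B$.

The theorem rests on two lemmas. The first gives unifiers of $A_1$ that allow paths of any prescribed finite length. The second shows that no single unifier allows all lengths.

**2.2.** Fix $n$. Take new unary letters $P_0,\dots,P_n$ and put $U_ix=P_ix\wedge\bigwedge_{j\ne i}\neg P_jx$. Let $\tau_n$ fix all letters except
$$Ox\mapsto U_0x,\qquad Txy\mapsto\bigvee_{i<n}(U_ix\wedge U_{i+1}y),\qquad Rx\mapsto\bigvee_{i\le n}\neg\neg U_ix.$$

**2.21. Lemma.** $\mathrm{LJ}\vdash\tau_nA_1$.

*Proof.* The first conjunct is immediate. The third holds because $\neg\neg U_ix$ implies $\neg U_0x$ for $i>0$.

Since the $U_i$ exclude one another, $\tau_nTxy$ implies $\neg U_nx$, $\neg U_0y$, and $U_ix\leftrightarrow U_{i+1}y$ for all $i<n$. Hence $\neg\neg\tau_nTxy$ implies $\neg U_nx$, $\neg U_0y$, and $\neg\neg U_ix\leftrightarrow\neg\neg U_{i+1}y$ for all $i<n$. This gives the second conjunct. ∎

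**2.3.** Let $L$ be one of the three calculi and let $\sigma$ be a substitution in its language. For $\varphi$ without $\mathrm{Prov}$, write $\varphi^\sigma$ for $\sigma\varphi$ if $L$ is LJ, and for $\sigma(\varphi^b)$ otherwise.

**2.31. Lemma.** *If $L\vdash A_1^\sigma$, then $L\vdash(\neg\mathrm{Path}_k)^\sigma$ for some $k$.*

*Proof.* Suppose not. Then every $\mathrm{Path}_k^\sigma$ is consistent; in the modal calculi this uses necessitation. Replace the parameters of $\sigma$ by new constants, and take further new constants $a_0,a_1,\dots$. By 1.3(b), the sentences
$$(Oa_0)^\sigma,\qquad (Ta_ia_{i+1})^\sigma,\qquad(\neg Oa_{i+1})^\sigma\qquad(i\in\mathbb N)$$
form a consistent set. Extend it to a maximal consistent set $\Gamma$, and add a root with domain $E=D\times D$. A parameter that was replaced by $c$ receives the value $\langle c,c\rangle$.

**2.311.** Say that the root *accepts* $\varphi(\bar e)$ if $\varphi^\sigma(\bar e)$ is forced. By 1.3 and 1.41, the accepted formulas include $A_1$ and are closed under consequence in LJ. A disjunction is accepted only if one of its disjuncts is. Moreover,
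$$\neg\varphi(\bar e)\text{ is accepted}\iff(\neg\varphi)^\sigma(\bar e)\text{ holds above.}\tag{1}$$
From left to right this is 1.41(i). Conversely, if $(\neg\varphi)^\sigma$ holds above, then $\varphi^\sigma$ does not. By 1.41(i) it is not forced. The clauses of 1.4 then show that $(\neg\varphi)^\sigma$ is forced.

**2.312.** Put $e_{ij}=\langle a_i,a_j\rangle$, and let $X$ be the set of pairs $(i,j)$ for which $Re_{ij}$ is accepted. By (1), the root accepts $\neg\neg Oe_{00}$ and all the formulas $\neg\neg Te_{ij}e_{i+1,j+1}$. For $j>0$ it accepts neither $\neg Oe_{0j}$ nor $\neg\neg Oe_{0j}$. The three conjuncts of $A_1$ therefore give
$$(0,0)\in X,\qquad (i,j)\in X\iff(i+1,j+1)\in X,\qquad (0,j)\notin X\ \text{ for } j>0.$$
So $X$ contains every pair $(i,i)$, and no pair $(i,j)$ with $i<j$.

**2.313.** We now argue in the manner of Feferman and Vaught [FV59]. For every formula $\psi(x_1,\dots,x_m)$ of $L$, the set
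$$\{(\bar d,\bar d')\in D^m\times D^m:\ \psi(\langle d_1,d_1'\rangle,\dots,\langle d_m,d_m'\rangle)\text{ is forced}\}$$
is a finite union of *rectangles* $F\times F'$ with $F,F'\subseteq D^m$. This follows by induction on $\psi$. Each condition "holds above" defines a rectangle. Finite unions of rectangles are closed under Boolean operations, and under the projection that deletes one coordinate from each side. These operations cover all the clauses of 1.4.

Apply this to $(Rx)^\sigma$ and fix the values of the parameters. It follows that $X$ is a finite union of rectangles. One of them contains two pairs $(i,i)$ and $(j,j)$ with $i<j$, and therefore contains $(i,j)$. This contradicts 2.312. ∎

**2.4.** *Proof of Theorem 1.* Let $e\in\mathrm{Tot}$ and $L\vdash A_1^\sigma$. By 2.31, $L\vdash(\neg\mathrm{Path}_k)^\sigma$ for some $k$. By 1.51(i) and 1.3(a), $L\vdash(\neg C_e)^\sigma$. So the rule is admissible.

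Let $e\notin\mathrm{Tot}$, say $V_e=\{k:k<n\}$. Expand $\mathfrak M_n$ by $P_i=\{i\}$. In this structure $\tau_n$ leaves the meanings of $O$ and $T$ unchanged, so $\tau_nC_e$ is true. By 2.21 and 1.31, none of the three rules is admissible. ∎

## §3 The Intermediate Calculi

In this section the language is pure. A unifier $\sigma$ of $A$ is an *instance* of a unifier $\rho$ if, for some substitution $\mu$, the formulas $\sigma P$ and $\mu\rho P$ are provably equivalent for all letters $P$ of $A$. A set of unifiers is *complete* if every unifier is an instance of one of its members. A calculus has *unification type zero* if some formula has no minimal complete set of unifiers.

**3.1. Theorem 2.** *If $\Lambda$ is non-classical, then admissibility in $\mathrm Q\Lambda$ is $\Pi^0_2$-hard, and $\mathrm Q\Lambda$ has unification type zero.*

The root of §2 sees two copies of $\Gamma$, which $\Lambda$ may forbid. We use instead a root with a smaller domain, and reproduce Yablo's paradox [Yab93] in it.

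**3.2.** For a formula $X(u,v,w,x)$, let $\Phi X(u,v,w,x)$ be
$$\forall y\,\big(\neg\neg(x<y\wedge y<w)\wedge X(u,v,w,y)\ \to\ \exists z(u<z\wedge z<v)\big).$$
Let $R$ now be a letter with four places, and put
$$A_2=\mathrm{Ord}\wedge\forall uvwx\,(R\leftrightarrow\Phi R).$$

**3.21. Lemma.** *In LJ, under the assumption $H_k$, the sentence $A_2$ is equivalent to $\forall uvwx\,(R\leftrightarrow\Phi^k\bot)$.*

*Proof.* Put $h_0(x)=\bot$ and $h_{j+1}(x)=\forall y(\neg\neg\,x<y\to h_j(y))$. By induction on $j$, LJ derives
$$h_j(x)\to(\Phi^jX\leftrightarrow\Phi^jX')$$
for all $X$ and $X'$. Also $H_k$ implies $h_k(x)$, since double negations of hypotheses can be dropped in a proof of $\bot$.

Under $H_k$, therefore, $\Phi^kX$ does not depend on $X$. Taking $X=\Phi\bot$ shows that $\Phi^k\bot$ is a fixed point of $\Phi$. Any fixed point $R$ is equivalent to $\Phi^kR$, and so to $\Phi^k\bot$. ∎

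**3.22.** Let $\rho_k$ fix all letters except $<$ and $R$. It sends $x<y$ to $H_k\wedge x<y$, and $R$ to the result of making this replacement in $\Phi^k\bot$.

Each conjunct of $H_k$ is equivalent to a universally quantified implication having an atom $x<y$ among its hypotheses. After the substitution, this hypothesis yields $H_k$, and under $H_k$ the relation $<$ is unchanged. Hence $\mathrm{LJ}\vdash\rho_kH_k$. By 3.21, $\mathrm{LJ}\vdash\rho_kA_2$.

**3.3. Lemma.** *Let $\Lambda$ be non-classical. If $\mathrm Q\Lambda\vdash\sigma A_2$, then $\mathrm Q\Lambda\vdash\sigma H_k$ for some $k$.*

*Proof.* Suppose not. Since $\sigma\mathrm{Ord}$ is derivable, chains of every finite length for $\sigma(<)$ are consistent. Replace the finitely many parameters of $\sigma(<)$ and $\sigma R$ by new constants $\bar c$, and take new constants $a_s$ for $s\in\mathbb Q$. The sentences $\sigma(a_s<a_{s'})$ with $s<s'$ form a consistent set. Extend it to a maximal consistent set $\Gamma$.

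Write $d\prec d'$ if $\sigma(d<d')\in\Gamma$. This is a strict partial order on $D$. The intervals $\{d:a_m\prec d\prec a_{m+1}\}$, for $m\in\mathbb Z$, are pairwise disjoint, so one of them contains no member of $\bar c$. After shifting the indices we may assume that $m=0$. Put
$$u=a_0,\qquad w=a_1,\qquad b_i=a_{(i+1)/(i+2)},\qquad v=b_0,$$
and add a root with domain $E=\{\bar c,u,w,b_0,b_1,\dots\}$. The elements of $E$ strictly between $u$ and $w$ are exactly the $b_i$.

Let $t$ be the sentence $\sigma\,\exists z(u<z\wedge z<v)$. It holds above, because of $a_{1/4}$. It is not forced, because by 1.41(i) a witness would be an element of $E$ strictly between $u$ and $b_0$.

Let $\mathcal Y_i$ be the statement that $\sigma R(u,v,w,b_i)$ is forced. By 1.41(ii), $\sigma A_2$ is forced. So $\mathcal Y_i$ holds exactly when
$$\forall y\,\big(\neg\neg\sigma(b_i<y\wedge y<w)\wedge\sigma R(u,v,w,y)\to t\big)$$
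is forced. This formula and all its instances hold above, since $t$ does. As $t$ is not forced, the formula is forced exactly when its antecedent is forced for no $y\in E$.

A negation is forced exactly when it holds above, and $\Gamma$ is maximal. Hence the first conjunct of the antecedent is forced exactly when $b_i\prec y\prec w$, that is, when $y=b_j$ with $j>i$. We conclude that
$$\mathcal Y_i\iff\text{there is no } j>i \text{ with }\mathcal Y_j.$$
If some $\mathcal Y_i$ holds, then all later ones fail, which makes $\mathcal Y_{i+1}$ hold. If none holds, then $\mathcal Y_0$ holds. Both cases are contradictory. ∎

**3.4.** *Proof of Theorem 2.*

**3.41.** We show that $A_2/\neg C_e$ is admissible if and only if $e\in\mathrm{Tot}$.

Let $e\in\mathrm{Tot}$. Every unifier of $A_2$ unifies some $H_k$ by 3.3, and so it unifies $\neg C_e$ by 1.51(i).

Let $V_e=\{k:k<n\}$. Then $\mathfrak M_n$ satisfies $H_{n+1}$ and $C_e$, and hence $\rho_{n+1}C_e$. By 3.22 and 1.31, the rule is not admissible.

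**3.42.** Suppose that $\sigma$ unifies both $A_2$ and $H_k$. Then $\sigma\rho_k$ and $\sigma$ agree on $<$ up to provable equivalence, and by 3.21 they agree on $R$. So $\sigma$ is an instance of $\rho_k$. By 3.3, the $\rho_k$ form a complete set of unifiers of $A_2$.

Since $H_k$ implies $H_{k+1}$, the unifier $\rho_k$ is an instance of $\rho_{k+1}$. The converse fails. Indeed, every instance of $\rho_k$ unifies $H_k$, whereas $\rho_{k+1}H_k$ is false in a linear order with $k+1$ elements.

Thus every unifier of $A_2$ is a proper instance of another. A member of a minimal complete set cannot have this property, so no such set exists. ∎

**3.5.** *The classical case.* For completeness we recall the known argument [PP75, DW19]. A rule $A/B$ is admissible in pure LK if and only if $A$ has no one-element model or $\mathrm{LK}\vdash A\to B$.

Either condition suffices, since a sentence without a one-element model has no unifier. Conversely, let $A$ have a one-element model, in which each letter $P$ has the value $\varepsilon_P\in\{\top,\bot\}$. The substitution
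$$P\bar x\mapsto(A\wedge P\bar x)\vee(\neg A\wedge\varepsilon_P)$$
unifies $A$ and changes nothing in models of $A$. If it unifies $B$, then $A\to B$ is valid. So the admissible rules of pure LK are recursively enumerable.

## §4 Decidable Fragments

**4.1.** We turn to propositional modal logics. All are closed under substitution, modus ponens and necessitation. The logic iK4 extends intuitionistic propositional logic IPC by
$$\Box(p\to q)\to(\Box p\to\Box q),\qquad\Box p\to\Box\Box p.$$
We consider two families of logics.

**(a)** In the language with $\Box$ and $\Diamond$: the logics obtained from iK4 by adding $\Box(p\to q)\to(\Diamond p\to\Diamond q)$ and any selection of the axioms
$$\begin{gathered}
\neg\Diamond\bot,\qquad\Diamond(p\vee q)\to\Diamond p\vee\Diamond q,\qquad(\Diamond p\to\Box q)\to\Box(p\to q),\\
\Box p\to\Diamond p,\qquad\Box p\to p,\qquad p\to\Diamond p,\qquad\Diamond\Diamond p\to\Diamond p,\\
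p\to\Box\Diamond p,\qquad\Diamond\Box p\to p,\qquad\Diamond p\to\Box\Diamond p,\qquad\Diamond\Box p\to\Box p.
\end{gathered}$$
These include CS4, IK4 and IS4. All the axioms together give $\mathrm{IS5}=\mathrm{MIPC}$. With $\Box,\Diamond$ read as $\forall x,\exists x$, this is the one-variable fragment of LJ [Bul66, Sim94].

**(b)** In the language with $\Box$ alone: all logics between iK4 and the $\Diamond$-free part of MIPC. These include $\mathrm{iS4}=\mathrm{iK4}+(\Box p\to p)$. With $\Box$ read as $\mathrm{Prov}$, this is the propositional fragment of BLJ.

**4.2. Theorem 3.** *From intuitionistic propositional formulas $\alpha$ and $\beta$ one can compute a rule $A/B$ such that, for every logic $L$ of 4.1 in the given language,*
$$A/B\text{ is admissible in }L\iff\beta\notin\mathrm{IPC}+\alpha.$$

Here $\mathrm{IPC}+\alpha$ is IPC with $\alpha$ as an axiom scheme. The relation $\beta\in\mathrm{IPC}+\alpha$ is undecidable by Shehtman's theorem [She78]. It is $\Sigma^0_1$-complete by the reductions from Minsky machines in [CZ97, Ch. 16] and [Bok15]. Hence:

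**4.21. Corollary.** *Admissibility is $\Pi^0_1$-hard in every logic of 4.1. It is $\Pi^0_1$-complete if the logic is decidable.*

The second statement applies to iS4 and MIPC [Ono77], and to IK4 and IS4 [GKMS26].

**4.3.** *The rule.* Write $\alpha=\alpha(q_1,\dots,q_l)$ and $\beta=\beta(p_1,\dots,p_m)$, with disjoint variables. Take new variables $z_0,\dots,z_m$. Let $\boxdot\varphi$ be $\varphi\wedge\Box\varphi$; in iK4 this operator obeys the laws of S4. Put
$$r=\boxdot(z_0\vee\neg z_0).$$

For a non-modal formula $\varphi(\bar p,\bar q)$, obtain $\varphi^*$ by the simultaneous replacements
$$\bot\mapsto r,\qquad p_j\mapsto\neg\neg z_j\vee r,\qquad q_k\mapsto q_k\vee r.$$
This is Friedman's translation [Fri78] followed by a substitution. So $r\to\varphi^*$ is derivable, and $\varphi^*$ is derivable whenever $\varphi\in\mathrm{IPC}$.

For $I\subseteq\{0,\dots,m\}$ put $d_I=\bigwedge_{j\in I}z_j\wedge\bigwedge_{j\notin I}\neg z_j$. Let $M\varphi$ be $\neg\Box\neg\varphi\wedge\Diamond\varphi$ in case (a), and $\neg\Box\neg\varphi$ in case (b). We define
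$$A=\big(\boxdot\alpha^*\wedge\boxdot(\boxdot\beta^*\to r)\big)\to r,\qquad C=r\wedge\bigwedge_I\boxdot Md_I,\qquad B=\neg C.$$

**4.4.** *Proof of Theorem 3 when $\beta\in\mathrm{IPC}+\alpha$.* There are tuples $\bar\theta^1,\dots,\bar\theta^n$ of formulas in $\bar p$ such that
$$\mathrm{IPC}\vdash\alpha(\bar\theta^1)\wedge\dots\wedge\alpha(\bar\theta^n)\to\beta.$$
We merge these instances into one by selecting the first that fails. The idea of such a selection comes from Wolter and Zakharyaschev [WZ08], who carry it out with a classical universal modality. Put
$$s_i=\boxdot\big(\alpha(\bar\theta^i)\big)^*,\qquad f_i=s_1\wedge\dots\wedge s_{i-1}\wedge\boxdot(s_i\to r),$$
$$\sigma q_k=\bigvee_{i=1}^n\big(f_i\wedge(\theta^i_k)^*\big),\qquad\sigma z_j=z_j.$$

We reason in iK4. For $i\ne j$ the conjunction $f_i\wedge f_j$ implies $r$, and $r$ implies every starred formula. So $f_i$ implies $(\sigma q_k\vee r)\leftrightarrow(\theta^i_k)^*$, and therefore $\sigma\alpha^*\leftrightarrow(\alpha(\bar\theta^i))^*$. Since $f_i$ implies $\boxdot f_i$, the conjunction $f_i\wedge\boxdot\sigma\alpha^*$ implies $s_i$. Hence
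$$\vdash f_i\wedge\boxdot\sigma\alpha^*\to r.\tag{2}$$

Let $G$ be the antecedent of $\sigma A$, and put $G_i=G\wedge s_1\wedge\dots\wedge s_i$. We prove $G_i\to r$ by downward induction on $i$.

For $i=n$ it holds because $s_1\wedge\dots\wedge s_n$ implies $\boxdot\beta^*$. If it holds for $i\geq 1$, then $G_{i-1}$ implies $s_i\to r$. Since $G_{i-1}$ implies $\boxdot G_{i-1}$, it implies $\boxdot(s_i\to r)$, and so $f_i$. By (2) it implies $r$.

The case $i=0$ says that $\sigma A$ is derivable. On the other hand, $\sigma B=B$ is false in the classical S5-model consisting of all valuations of $z_0,\dots,z_m$. This model validates $L$, so the rule is not admissible.

**4.5.** *Proof of Theorem 3 when $\beta\notin\mathrm{IPC}+\alpha$.* Let $\sigma$ be any substitution with $L\nvdash\sigma B$. We construct a model of $L$ which refutes $\sigma A$.

**4.51.** *The upper part.* A *theory* here contains $L$ and is closed under modus ponens. The formula $\sigma C$ is consistent and implies $\Box\sigma C$. By Zorn's lemma it belongs to a theory $\Theta$ that is maximal among consistent theories closed under necessitation.

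Let $N$ be the set of consistent prime theories containing $\Theta$, ordered by inclusion. A point $n\in N$ forces $\varphi$ if $\varphi\in n$. As usual, this relation obeys the Kripke clauses for the non-modal connectives, and $\bigcap N=\Theta$. We claim that, for every $n\in N$,
$$\Box\varphi\in n\iff\varphi\in\Theta.\tag{3}$$

From right to left this is necessitation. Suppose $\varphi\notin\Theta$. The theory generated by $\Theta$ and $\boxdot\varphi$ is closed under necessitation, so it is inconsistent. Thus $\neg\boxdot\varphi\in\Theta$, and then $\Box\boxdot\varphi\to\Box\bot$ is in $\Theta$. Now $\Box\varphi$ implies $\Box\boxdot\varphi$, and $\sigma C$ implies $\neg\Box\bot$. Hence $\neg\Box\varphi\in\Theta$, which proves (3).

Since $\neg\Box\neg\sigma d_I\in\Theta$, we have $\neg\sigma d_I\notin\Theta$. So each $\sigma d_I$ is forced somewhere in $N$.

**4.52.** *The lower part.* Let $Y$ be the set of consistent prime theories of $\mathrm{IPC}+\alpha$ in the variables $p_1,\dots,p_m$, ordered by inclusion. Call the sets
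$$[\theta]=\{y\in Y:\theta\in y\}$$
*definable*. We have $[\alpha(\bar\theta)]=Y$ for all tuples $\bar\theta$ of formulas in $\bar p$, and $[\beta]\ne Y$.

Order the disjoint union $W=Y\sqcup N$ by adding, for $y\in Y$ and $n\in N$,
$$y\le n\iff n\text{ forces }\sigma z_j\text{ for every }j\text{ with }p_j\in y.$$
This is a partial order. Write $d$ for $d_{\{0,\dots,m\}}$. Every $y\in Y$ lies below every point of $N$ that forces $\sigma d$.

At points of $Y$ no variable is forced, and the non-modal connectives have their Kripke clauses in $W$. A point of $Y$ forces $\Box\varphi$ if $\varphi$ is forced throughout $W$. It forces $\Diamond\varphi$ if $\varphi$ is forced somewhere in $Y$.

**4.53.** *Every theorem of $L$ is forced throughout $W$.* Consider first case (a). We check by induction on formulas that forcing is preserved upwards. For $\Box$ this follows from (3). For $\Diamond$, suppose that $\varphi$ is forced somewhere in $Y$. By the induction hypothesis it is forced at all points of $N$ that force $\sigma d$. So $\sigma d\to\varphi$ belongs to $\Theta$. Since $\Diamond\sigma d\in\Theta$, it follows that $\Diamond\varphi\in\Theta$. Thus
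$$\text{if }\varphi\text{ is forced somewhere in }Y,\text{ then }\Diamond\varphi\text{ is forced throughout }W.\tag{4}$$

All instances of IPC are therefore forced. Modus ponens and necessitation preserve the property of being forced throughout $W$.

Each modal axiom of $L$ is an implication that holds on $N$. It suffices to check that its antecedent implies its consequent at each $y\in Y$. This is immediate from the clauses, (3) and (4), except for the axiom $(\Diamond\varphi\to\Box\psi)\to\Box(\varphi\to\psi)$.

Suppose that this axiom belongs to $L$ and that $y$ forces its antecedent. Apply the axiom at a point of $N$ above $y$. By (3), $\varphi\to\psi$ is forced throughout $N$. If $\varphi$ is forced somewhere in $Y$, then $y$ forces $\Diamond\varphi$ and hence $\Box\psi$. So $\varphi\to\psi$ is forced throughout $W$, as required.

In case (b), extend forcing on $N$ to formulas with $\Diamond$ by reading $\Box$ and $\Diamond$ as "everywhere in $N$" and "somewhere in $N$". By (3), this changes nothing for $\Diamond$-free formulas. All the axioms of 4.1 now hold on $N$. Statement (4) holds because every $y$ has a point of $N$ above it. The preceding verification then shows that $W$ validates MIPC, and hence $L$.

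**4.54.** *For every $\varphi$, the set $\|\varphi\|$ of points of $Y$ forcing $\varphi$ is definable.* We use induction on $\varphi$. Variables, $\bot$, and formulas beginning with a modality give $\varnothing$ or $Y$. Conjunction and disjunction are clear. If $\|\varphi\|=[\theta]$ and $\|\psi\|=[\theta']$, then
$$\|\varphi\to\psi\|=[\theta\to\theta']\cap\{y:\ \varphi\to\psi\text{ is forced at all }n\in N\text{ with }y\le n\}.$$
Membership in the second set depends only on $\{j:p_j\in y\}$, and does so monotonically. That set is therefore a finite union of finite intersections of the sets $[p_j]$, and so it is definable.

**4.55.** *The model refutes $\sigma A$.* The formula $\sigma r$ is forced throughout $N$. It is forced nowhere in $Y$, because every $y$ lies below a point forcing $\sigma d_{\{0,\dots,m\}}$ and a point forcing $\sigma d_{\{1,\dots,m\}}$.

Next, $\|\neg\neg\sigma z_j\|=[p_j]$ for $1\le j\le m$. If $p_j\in y$, then every point above $y$ has a point of $N$ above it, and that point forces $\sigma z_j$. If $p_j\notin y$, then $y$ lies below a point forcing $\sigma d_I$ with $I=\{i:p_i\in y\}$, and that point forces $\neg\sigma z_j$.

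By 4.54, choose formulas $\theta_k$ with $\|\sigma q_k\|=[\theta_k]$. Every formula $\sigma\varphi^*$ is forced throughout $N$. Hence induction on the non-modal formula $\varphi(\bar p,\bar q)$ gives
$$\|\sigma\varphi^*\|=[\varphi(\bar p,\bar\theta)].$$

So $\sigma\alpha^*$ is forced everywhere, while $\sigma\beta^*$ fails somewhere in $Y$. Then $\boxdot\sigma\beta^*$ fails at every point of $Y$, and $\boxdot\sigma\beta^*\to\sigma r$ is forced everywhere. Every point of $Y$ therefore forces the antecedent of $\sigma A$, but not its consequent $\sigma r$. By 4.53, $L\nvdash\sigma A$. This completes the proof of Theorem 3. ∎

**4.6.** The one-variable fragment of BLK is the decidable bimodal logic MS4. It is sound and complete for frames with a preorder $\le$, interpreting $\mathrm{Prov}$, and an equivalence relation $\sim$, interpreting $\forall$, such that
$$x\sim y\le z\ \text{ implies }\ x\le u\sim z\text{ for some }u\tag{5}$$
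(see [GKWZ03, BC24]). Read the rule $A/B$ of case (a) as a one-variable rule, with $\Box=\forall$ and $\Diamond=\exists$.

**Theorem 4.** *The rule $A^b/B^b$ is admissible in MS4 if and only if $\beta\notin\mathrm{IPC}+\alpha$.*

**4.61.** *Proof of Theorem 4.* If $\beta\in\mathrm{IPC}+\alpha$, translate the substitution of 4.4 as in 1.31. It uses only one individual variable, so the rule is not admissible.

Now let $\beta\notin\mathrm{IPC}+\alpha$ and $\mathrm{MS4}\nvdash\sigma(B^b)$. Then $\sigma(C^b)$ is true at some point of some model. It is equivalent to $\mathrm{Prov}\,\forall\,\sigma(C^b)$, so it is true throughout the submodel $N$ generated by that point. In particular, every $\sim$-class of $N$ contains, for each $I$, a point satisfying $\sigma(d_I^b)$.

Attach $Y$ below $N$ as in 4.52, with $\sigma(z_j^b)$ in place of $\sigma z_j$. Make $Y$ a single $\sim$-class on which all letters are false. Every $y\in Y$ lies below a point of every class of $N$. Hence (5) holds, and at $y$ the operator $\mathrm{Prov}\,\forall$ means "throughout $W$".

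The largest upset contained in a finite intersection $\bigcap_i\big((Y\setminus[\theta_i])\cup[\theta_i']\big)$ is $\bigcap_i[\theta_i\to\theta_i']$. So the induction of 4.54 shows that every formula defines on $Y$ a Boolean combination of definable sets, and that every formula beginning with $\mathrm{Prov}$ defines a definable set. This applies in particular to the formulas $\sigma(q_k^b)$.

Translated connectives obey the intuitionistic Kripke clauses. The calculation of 4.55 therefore applies, with each $\sigma\varphi$ replaced by $\sigma(\varphi^b)$, and it refutes $\sigma(A^b)$. ∎

**4.7.** We can now assemble the **Main Theorem**. Part 1 is Corollary 2.11. Part 2 is Theorem 2 together with 3.5. Part 3 follows from Corollary 4.21, Theorem 4 and the decidability of the three fragments.
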